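# Flexes of functions on polytopes and the number of extremal spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two adjacent facets of a simplicial polytope in $\mathbf R^d$ determine a *neighboring sphere*, which is called *extremal* if all the other vertices lie on one side of it. In 1990 Schatteman stated a four vertex theorem according to which at least $d$ such pairs of facets have an empty sphere and at least $d$ have a full one. His proof has a gap, and even the existence of $2d$ extremal spheres has remained open. We show that *in every dimension $d\ge3$ there is a generic simplicial polytope with exactly $d-1$ empty and exactly $d$ full neighboring spheres.* We also prove that there are always $d+2$ extremal spheres, so that five is the exact minimum in $\mathbf R^3$. If $|x|^2$ is replaced by an arbitrary function on the vertices, the bound $d+2$ is optimal in all dimensions. In particular, there are regular triangulations of every dimension with only two ears.

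## §1 Introduction

Let $P$ be a simplicial polytope in $\mathbf R^d$, $d\ge2$, that is not a simplex, and let $X$ be its set of vertices. A face of dimension $d-2$ is called a *ridge*. The two facets through a ridge $R$ have $d+1$ vertices altogether, and the sphere through these is the *neighboring sphere* of $R$. It is *empty* if no vertex lies inside it, *full* if no vertex lies outside it, and *extremal* in either case. We call $P$ *generic* if no $d+2$ vertices lie on a sphere.

A generic convex polygon has at least two empty and two full neighboring circles. This is the discrete form of the four vertex theorem of H. Kneser [Kn] and Bose [Bo]. Schatteman [Sc] asserted that in $\mathbf R^d$ at least $d$ ridges have an empty neighboring sphere and at least $d$ have a full one. Akopyan, Glazyrin, Musin and Tarasov [AGMT] found a gap in his proof for $d\ge3$. They proved that there are two spheres of each kind and $d+1$ in total. They left open both Schatteman's assertion and the weaker question whether there are always $2d$ extremal neighboring spheres.

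Our main theorem answers both questions in the negative.

**1.1 Theorem.** *For every $d\ge3$ there is a generic simplicial polytope in $\mathbf R^d$ with $d+8$ vertices such that exactly $d-1$ ridges have an empty neighboring sphere and exactly $d$ ridges have a full one.*

We study the problem in terms of functions, as Thorbergsson and Umehara [TU] did for the vertices of convex curves. For $u:X\to\mathbf R$, the *osculating function* $\varphi_R$ at a ridge $R$ is the affine function that agrees with $u$ on the two facets through $R$. We call $R$ a *lower flex* if $\varphi_R\le u$ on $X$, and an *upper flex* if $\varphi_R\ge u$ on $X$. These are the analogues of the clean minimal and clean maximal flexes of [TU]. We say that $u$ is *generic* if no affine function agrees with it at $d+2$ vertices. For $u=|x|^2$, the neighboring sphere of $R$ has the equation $|x|^2=\varphi_R(x)$. Lower flexes then correspond to empty spheres, and upper flexes to full ones.

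**1.2 Theorem.** *A generic function on the vertices of $P$ has at least two lower flexes and at least two upper flexes. It has at least $d+2$ flexes with pairwise different osculating functions.*

The first sentence is due to [AGMT]; see also [Mu]. The second improves their bound by one. Together with Theorem 1.1 it shows that the least number of extremal neighboring spheres in $\mathbf R^3$ is five. For functions the new bound is optimal in every dimension.

**1.3 Theorem.** *For every $d\ge2$ there is a generic function on the vertices of a simplicial polytope in $\mathbf R^d$ with exactly two lower flexes and exactly $d$ upper flexes.*

The lower convex hull of the graph of $u$ defines a regular triangulation of $P$. An *ear* is a simplex of the triangulation with at least two facets on the boundary, and the lower flexes are the ridges between two such facets. Musin [Mu] lists as open the problem whether a regular triangulation always has $d$ ears. By Theorem 1.3 the minimum is two, whatever the dimension. For abstract shellable complexes, examples with a single free face were found in [ABL].

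We describe flexes as in [TU], where the idea is traced back to [Kn]. One prescribes all contact conditions but one and moves the remaining parameter until the function touches $u$ again. A flex occurs when the new contact is adjacent to the prescribed ones. For a polytope, the prescribed contact is a facet, and we call the new contact its *apex*. Passing from one supporting function to the next gives the lower bound, in a manner reminiscent of the Contraction Lemmas of [TU]. The same description lets us exclude flexes by controlling apexes. Our new tool is a local modification that replaces two adjacent flexes by one.

In Section two we introduce apexes, prove Theorem 1.2 and give a small explicit counterexample to Schatteman's assertion. In Section three we raise the dimension by doubling a vertex. Section four contains the Merging Lemma. Theorem 1.3 is proved in Section five and Theorem 1.1 in Section six. Section seven states two problems.

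## §2 Supporting functions and the lower bound

We identify a face with its set of vertices and write $F+x$ and $F-x$ for adding and removing vertices.

Let $F$ be a facet, and let $f_F$ be an affine function that vanishes on $F$ and is positive at the other vertices. The affine functions that agree with $u$ on $F$ form a line with direction $f_F$.

**2.1 Definition.** The *lower function* $\varphi^-_F$ is the largest function on this line with $\varphi_F^-\le u$ on $X$. A vertex outside $F$ at which equality holds is a *lower apex* of $F$. If every facet has only one lower apex, we call $u$ *lower simple*, and we call $F$ together with its apex the *lower simplex* of $F$. The *upper function* $\varphi_F^+$ and the other upper notions are defined in the same way with the inequality reversed.

A ridge $F\cap F'$ is a lower flex precisely when the vertex of $F'$ outside $F$ is a lower apex of $F$. For lower simple $u$, this says that $F$ and $F'$ have the same lower simplex. Generic functions are lower and upper simple.

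None of these notions changes if we add an affine function to $u$ or multiply $u$ by a positive constant. We may also replace each point $x$ by the vector $(x,1)$, and affine functions by linear ones. We are then free to apply a linear isomorphism, and to multiply any vector together with its value by a positive number.

We will often use the following form of *stability*. Suppose a linear function takes the given values on a linearly independent set of vectors and satisfies strict inequalities at some other vectors. After a small perturbation of the vectors and the values, a nearby linear function has the same properties. In particular, a small perturbation of $P$ and $u$ keeps the facets and creates no new apexes and no new flexes. If $u$ is lower or upper simple, the corresponding apexes and flexes stay the same. One can always reach the generic case by such a perturbation, also within the class $u=|x|^2$.

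Now let $u$ be generic. Let $\Phi^-$ (resp. $\Phi^+$) be the finite set of affine functions $\varphi\le u$ (resp. $\varphi\ge u$) that agree with $u$ at $d+1$ affinely independent vertices. Put $\Phi=\Phi^-\cup\Phi^+$.

**2.2 Proposition.** (The Contraction Lemma) *The convex hull of $\Phi$ in the space of affine functions has dimension $d+1$. Each of its vertices is the osculating function at a flex.*

*Proof.* Let $\varphi\in\Phi^-$ agree with $u$ on the simplex $\sigma$, and let $\beta_x$, $x\in\sigma$, be the barycentric coordinates of $\sigma$.

If $\sigma-x$ is not a facet of $P$, then $\beta_x$ is negative at some vertex. We increase $t$ from $0$ until $\varphi-t\beta_x$ touches $u$ at a new vertex, and obtain an element of $\Phi^-$ with $t>0$. If $\sigma-x$ is a facet, its upper function is $\varphi+t\beta_x$ with $t>0$. Since the $\beta_x$ form a basis, the first claim follows.

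Let $\varphi$ be a vertex of the convex hull. By symmetry we may assume $\varphi\in\Phi^-$. Choose a linear functional $\lambda$ whose minimum on $\Phi$ is attained only at $\varphi$. Then
$$\lambda(\psi)=\sum_{x\in\sigma}\lambda(\beta_x)\,\psi(x)$$
for every affine $\psi$. By the previous paragraph, $\lambda(\beta_x)<0$ whenever $\sigma-x$ is not a facet.

Suppose $\sigma$ contains at most one facet of $P$. Then there is an $x_0\in\sigma$ such that $\lambda(\beta_x)<0$ for all $x\ne x_0$. Let $\psi$ be the upper function of a facet containing $x_0$. The difference $\psi-\varphi$ is nonnegative on $\sigma$ and vanishes at $x_0$. Hence $\lambda(\psi)\le\lambda(\varphi)$, although $\psi\neq\varphi$. This is a contradiction. So $\sigma$ contains two facets, and $\varphi$ is the osculating function at their common ridge. ∎

*Proof of Theorem 1.2.* A polytope of dimension $d+1$ has at least $d+2$ vertices, which gives the second statement.

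For the first, let $q$ be an interior point of $P$. The elements of $\Phi^-$ are smaller at $q$ than those of $\Phi^+$. So the minimum of $\varphi(q)$ over $\Phi$ is attained at the osculating function $\varphi_1$ of a lower flex. Next choose $q$ inside the simplex on which $\varphi_1=u$. The set $\Phi^-$ has other elements because $P$ is not a simplex, and they are smaller than $\varphi_1$ at $q$. We therefore get a second lower flex. The same argument applies to $-u$. ∎

**Remark.** The proof in [AGMT] uses the shellings of [BM] and a polyhedron closely related to the convex hull of $\Phi$. Minimizing $\varphi(b)$ for a vertex $b$ gives an analogue of the Jackson Lemma of [TU]: unless all elements of $\Phi^-$ touch $u$ at $b$, there is a lower flex whose osculating function does not touch $u$ at $b$.

**2.3 Example.** Let $\rho(x,y,z)=(-y,x,-z)$, and let $P$ be the convex hull of the eight points
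$$A_i=\rho^i(1,3,6),\qquad B_i=\rho^i(0,1,5),\qquad i=0,1,2,3.$$
The function $u=(x^2+y^2+z^2-26)/20$ is $1$ at the $A_i$ and $0$ at the $B_i$. The twelve facets are the images under the powers of $\rho$ of the following three, and the entries can be checked by substitution.

| facet | inequality | lower function | lower apex |
|---|---|---|---|
| $A_0A_2B_0$ | $-3x+y+z\le6$ | $z-5$ | $B_2$ |
| $A_0A_1B_0$ | $-11x+4y+3z\le19$ | $(-4x+14y-z-9)/23$ | $B_1$ |
| $A_0A_3B_2$ | $22x-7y+6z\le37$ | $(6x+z-5)/7$ | $B_0$ |

The only lower flexes are $A_0A_2$ and $A_1A_3$. Thus $P$, and every small generic perturbation of it, has only two empty neighboring spheres.

## §3 Doubling a vertex

Let $b$ be a vertex of $P$. Let $P'\subset\mathbf R^d\times\mathbf R$ be the convex hull of $(X-b)\times\{0\}$ and the two points $b^\pm=(b,\pm1)$. We put $u(b^\pm)=u(b)$ and keep the other values. This is the well-known one-point suspension; see [DRS].

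**3.1 Lemma.** *The polytope $P'$ is simplicial. Its facets are $F-b+b^++b^-$ for the facets $F\ni b$ of $P$, and $F+b^+$, $F+b^-$ for the facets $F\not\ni b$.*

*Suppose that $u$ is lower simple and that $b$ is not a lower apex of any facet. Then each facet of $P'$ has the same unique lower apex as the facet it comes from. The lower flexes on $P'$ are $R-b+b^++b^-$ for the lower flexes $R\ni b$, and $R+b^+$, $R+b^-$ for the lower flexes $R\not\ni b$. The same holds with "upper" in place of "lower".*

*Proof.* Let $z$ be the new coordinate. The function $f(x)+\mu z$ is nonnegative on $P'$ if and only if $f\ge0$ on $X-b$ and $f(b)\ge|\mu|$. These functions are the nonnegative combinations of the functions $f_F\pm f_F(b)z$, which gives the facets.

If $b\in F$, the lower function of the new facet is $\varphi_F^-$. If $b\notin F$, the number $\mu=u(b)-\varphi_F^-(b)$ is positive, and the lower function of $F+b^\pm$ is $\varphi_F^-\pm\mu z$. So the apexes are as claimed. Two facets of $P$ with the same lower simplex either both contain $b$ or both miss it, since $b$ is not an apex. The list of flexes follows. ∎

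Notice that $b^+$ is again not an apex. If exactly $n$ lower flexes miss $b$, then exactly $n$ of the new ones miss $b^+$. The doubling can therefore be repeated, and each step adds $n$ lower flexes.

If $u=|x|^2$, we can use the points $(b,\pm\delta)$ instead of $b^\pm$. After rescaling $z$, this only changes the values at $b^\pm$ by $\delta^2$. By stability, Lemma 3.1 then holds for the function $|x|^2$ on $P'$ when $\delta$ is small.

## §4 The Merging Lemma

We first describe a three-dimensional model. Let $Y$ be a finite family of points $\eta=(s,t)$ of the plane with values $m(\eta)$. We assume that four of them, $b,c,b',c'$, are in this order the vertices of a convex quadrilateral that contains the others in its interior. We also assume the following.

**(M1)** We have $t(b')<t(c)<t(c')<t(b)$, and the outer normals of the sides $b'c$ and $cb$ have positive $s$-component. Those of $bc'$ and $c'b'$ then have negative $s$-component.

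**(M2)** The polygonal line through the points $(t,m)$ of $b',c,c',b$ has slopes $-1<\tau_1<\tau_2<\tau_3<1$.

**(M3)** An affine function that is $\le m$ at $b,c,b',c'$ is $<m$ at the other points of $Y$.

In $\mathbf R^3$, with coordinates $(s,t,w)$, we regard $\eta\in Y$ as the point at infinity in the direction $(\eta,1)$. The value of an affine function at $\eta$ is the value of its linear part on this vector. For small $\kappa>0$ and $\vartheta\ge0$ we add a set $K$ of four finite points
$$v=(0,0,0),\quad k=(4,0,0),\quad p=(3,\kappa,2\kappa\vartheta),\quad p'=(1,-\kappa,2\kappa\vartheta)$$
with the values
$$h(v)=h(k)=0,\qquad h(p)=h(p')=-2\kappa .$$
Thus $w=-\vartheta h$ on $K$.

**4.1 Lemma.** *Fix $\kappa$ sufficiently small. For all sufficiently small $\vartheta>0$, the following ten triangles are facets of the model $K\cup Y$, and each has the unique lower apex shown.*

| facet | $kpb$ | $vc'b$ | $kcb'$ | $vp'b'$ | $vpb$ | $kp'b'$ | $kcb$ | $vc'b'$ | $vkp$ | $vkp'$ |
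|---|---|---|---|---|---|---|---|---|---|---|
| apex | $c'$ | $p'$ | $p$ | $c$ | $p'$ | $p$ | $c'$ | $c$ | $p'$ | $p$ |

*This remains true, with the same $\kappa$ and a uniform bound on $\vartheta$, for all $(Y,m)$ close to the given one.*

*Proof.* We treat the first eight triangles at $\vartheta=0$; stability then gives the assertion for them. For $\vartheta=0$, the constant term of an affine function acts only on $K$, and the coefficient of $w$ acts only on $Y$. Let $\alpha\in\mathbf R^2$ be the remaining two coefficients, and write $\xi=(s,t)$ for a point of $K$. For each $\alpha$ there is a lower supporting function that touches exactly at the maxima of $\alpha\cdot\xi-h$ on $K$ and the maxima of $\alpha\cdot\eta-m$ on $Y$. The facets are found in the same way with $h$ and $m$ replaced by $0$. (Superposing two planar subdivisions in this way is the Cayley trick; see [HRS].)

For small $\kappa$, the outer normals of the sides $vp$ and $pk$ of the parallelogram $K$ are close to $(0,1)$, so they select $b$. Those of $vp'$ and $p'k$ select $b'$. By (M1), the outer normals of $b'c$ and $cb$ select $k$, and those of $bc'$ and $c'b'$ select $v$. Hence the eight triangles are facets.

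For $\alpha=(\kappa\sigma,\tau)$, the values of $(\alpha\cdot\xi-h)/\kappa$ at $v,k,p,p'$ are
$$0,\qquad4\sigma,\qquad3\sigma+\tau+2,\qquad\sigma-\tau+2.\tag{1}$$
On $Y$ we have $\alpha\cdot\eta-m=\tau t-m+O(\kappa)$, and by (M3) only $b,c,b',c'$ can be maxima.

If $|\tau|<1$, the maximum in (1) is attained exactly at $k,p$ for $\sigma=\tau+2$, and exactly at $v,p'$ for $\sigma=\tau-2$. In either case a suitable $\tau=\tau_3+O(\kappa)$ makes $c',b$ the maxima on $Y$, and a suitable $\tau=\tau_1+O(\kappa)$ makes $b',c$ the maxima. This gives the first four columns.

For $(\sigma,\tau)=(-1,1)$ the maxima are $v,p,p'$ and $b$. For $(\sigma,\tau)=(1,-1)$ they are $k,p,p'$ and $b'$. This gives the next two columns.

The maxima on $Y$ at $\alpha=(0,\tau_2)$ are $c,c'$. So the affine function that agrees with $m$ at $c,c',b$ is less than $m$ at $b'$. Let $\alpha^0$ be its gradient. The $\alpha$ for which both $c'$ and $b$ are maxima form a ray that starts at $\alpha^0$ and has the direction of the outer normal of $bc'$. This ray contains $(0,\tau_3)\ne\alpha^0$. By (M1), $\alpha^0$ has positive $s$-component, so for small $\kappa$ it selects $k$ alone on $K$. This gives the seventh column. The eighth follows in the same way from the side $b'c$.

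Finally let $\vartheta>0$ be small. The functions $w-2\vartheta t$ and $w+2\vartheta t$ vanish on $vkp$ and $vkp'$ respectively, and are positive at all other points. The function $-w/\vartheta$ equals $h$ on $K$ and is less than $m$ on $Y$. This gives the last two columns. ∎

The ten triangles form a disc with boundary $b,c,b',c'$. We will need two observations about the table: $v$ is never an apex, and the only two triangles with the same lower simplex are $vkp$ and $vkp'$.

**4.2 Proposition.** (The Merging Lemma) *Let $d\ge3$ and let $u$ be lower simple. Let $G$ be a face with $d-2$ vertices that lies in exactly four facets*
$$G+b+c,\qquad G+c+b',\qquad G+b'+c',\qquad G+c'+b .$$
*Suppose that $G+b$ and $G+b'$ are lower flexes whose lower simplices contain no third facet of $P$. Then one can add three vertices $k,p,p'$ and extend $u$ to them so that the new polytope is simplicial, $u$ is lower simple, and:*

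(i) *The facets not containing $G$ remain facets and keep their lower apexes.*

(ii) *All other facets of the new polytope have their lower apex in $\{p,p',c,c'\}$.*

(iii) *The lower flexes are the old ones, with $G+b$ and $G+b'$ replaced by the single flex $G+k$.*

*Proof.* We pass to vectors in $\mathbf R^{d+1}$ and arrange that $u=0$ on $G$. Modulo the span of $G$, the cone over $P$ becomes a three-dimensional cone with the four edges $b,c,b',c'$. The remaining vertices outside $G$ lie in its interior. Choose coordinates $(s,t,w)$ on the quotient with $w>0$ on this cone. For the vertices outside $G$ put
$$\eta=(s/w,\,t/w),\qquad m=u/w .$$

The lower functions of the two flexes are less than $u$ outside their simplices, and the triangles $bcc'$ and $b'cc'$ cover the quadrilateral. This implies (M3). We can choose the coordinates so that
$$b=(0,1),\quad b'=(0,-1),\quad c=(1,-\tfrac13),\quad c'=(-1,\tfrac13).$$
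After adding a linear function we have $m(c)=m(c')=0$ and $m(b)=m(b')$. The last value is positive, and we scale it to $\frac12$. Then (M1) and (M2) hold. The rest of the proof works in any coordinates and normalization with these two properties.

Fix $\kappa$ and $\vartheta$ as in Lemma 4.1. Let $g$ be the barycenter of $G$. Identify the quotient with a complement of the span of $G$ that is contained in $\mathbf R^d\times\{0\}$. For $\zeta\in\{k,p,p'\}$ we add the vertex $g+\varepsilon\zeta$ with the value $\varepsilon h(\zeta)$, and denote it again by $\zeta$. An error $o(\varepsilon)$ in these values will do no harm.

Write vectors as $(y,\zeta)\in\mathbf R^G\times\mathbf R^3$. Apply the map $(y,\zeta)\mapsto(y,\zeta/\varepsilon)$ and divide all values by $\varepsilon$. Then multiply each old vertex outside $G$, together with its value, by $\varepsilon/w$. As $\varepsilon\to0$, we obtain in the limit:

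- the basis vectors $(e_r,0)$, $r\in G$, with the value $0$;
- the vectors $(g,\zeta)$, $\zeta\in\{k,p,p'\}$, with the values $h(\zeta)$;
- the vectors $(0,(\eta,1))$, $\eta\in Y$, with the values $m(\eta)$.

Let $a+\ell$ be a supporting function of the model, with constant term $a$, linear part $\ell$ and contact set $S$. If $v\in S$, then $a=0$, and $\ell$ supports the limit configuration with contact set $S-v+G$. If $v\notin S$, then for each $r\in G$ the function $|G|\,a\,y_r+\ell$ supports it with contact set $S+G-r$.

We apply this to the facet functions and the lower functions of Lemma 4.1 and use stability. For small $\varepsilon$, each triangle $F$ of the table gives the facet $F-v+G$ if $v\in F$, and the facets $F+G-r$, $r\in G$, if $v\notin F$. Their unique lower apex is the one in the table.

Let $F$ be an old facet not containing $G$. Then $f_F(g)>0$, so $F$ remains a facet. By (M2) and (M3), the only lower simplices containing $G$ are $G+c+c'+b$ and $G+c+c'+b'$. By hypothesis neither contains $F$. Hence $\varphi_F^-(g)<0$, and $F$ keeps its apex for small $\varepsilon$.

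Every ridge of a facet found so far lies in two of these facets. This follows because the ten triangles form a disc with boundary $b,c,b',c'$ and with $v$ in its interior. Since the facets of a polytope are connected through ridges, we have found all of them. This proves (i) and (ii).

The lower simplex of a new facet contains $G$ or a new vertex, and that of a surviving facet does not. By the observation after Lemma 4.1, the only two new facets with a common lower simplex are $G+k+p$ and $G+k+p'$. This proves (iii). ∎

For Theorem 1.1 we must also control the upper flexes when $d=3$.

**4.3 Lemma.** *In Proposition 4.2 let $d=3$ and $G=\{v\}$, and use coordinates that satisfy* (M1) *and* (M2). *Suppose that $u$ is upper simple and that none of the four facets through $v$ has its upper apex in $\{b,c,b',c'\}$. Suppose also that there are $z,z'\in Y$ with*
$$m(z)-m(b)>2\,(t(b)-t(z)),\qquad m(z')-m(b')>2\,(t(z')-t(b')).\tag{2}$$
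*If $\kappa$, $\vartheta$ and $\varepsilon$ are chosen small in this order, then every upper flex after the merging was an upper flex before. Moreover, $b$ does not become an upper apex unless it already was one. As in Lemma 4.1, the choices of $\kappa$ and $\vartheta$ are uniform for nearby data.*

*Proof.* We again work in the model at $\vartheta=0$ and use stability. Upper supporting functions correspond to minima of $\alpha\cdot\xi-h$ and $\alpha\cdot\eta-m$.

Let $F$ be one of $kpb$, $vpb$, $vkp$. Take $\tau$ slightly less than $-2$ in the first two cases, with $\sigma=\tau+2$ and $\sigma=-(\tau+2)/3$ respectively. In the third case take $\tau=-2$ and $\sigma=0$. The minimum in (1) is then attained exactly on $F\cap K$. By (M2), the minimum on $\{b,c,b',c'\}$ is attained only at $b$, and by (2) the value at $z$ is smaller still.

Hence some affine function agrees with the given values on $F$, exceeds them at the other points of $K\cup\{b,c,b',c'\}$, and falls below the value at $z$. The upper function of $F$ is obtained from it by adding a positive multiple of $f_F$. So no upper apex of $F$ lies in $K\cup\{b,c,b',c'\}$. The facets $kp'b'$, $vp'b'$, $vkp'$ are treated in the same way with $\tau\ge2$ and $z'$.

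Next consider $kcb$. Let $\alpha^0$ be the gradient that belongs to the upper function of the old facet $vcb$. The $\alpha$ for which both $c$ and $b$ are minima on $Y$ form a ray from $\alpha^0$ in the direction of the inner normal of $cb$. This direction has negative $s$-component. The ray contains no point $(0,\tau)$, because by (M2) the function $\tau t-m$ is smaller at $b$ or at $b'$ than at $c$. So $\alpha^0$ has negative $s$-component, and for small $\kappa$ it selects $k$ alone on $K$. Therefore $kcb$ has the same unique upper apex as the old facet $vcb$. The facets over the other three sides of the quadrilateral likewise inherit their apexes.

An old facet not containing $v$ keeps its upper apex if this was not $v$. Otherwise all its new upper apexes lie in $K$.

It follows that an edge with an endpoint in $K$ is not an upper flex, since both its facets lie in $K\cup\{b,c,b',c'\}$. Any other edge is an upper flex only if it was one before. The claim about $b$ also follows. ∎

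## §5 Functions with $d+2$ flexes

Doubling a vertex splits every flex that misses it. The Merging Lemma joins the two halves again.

**5.1 Proposition.** *For every $d\ge2$ there is a lower simple function on the vertices of a simplicial $d$-polytope with exactly two lower flexes $R_0$ and $R$. Moreover, some vertex $b\in R_0\setminus R$ is not a lower apex of any facet.*

*Proof.* For $d=2$ take a generic function on the vertices of a quadrilateral. The lower flexes are two opposite vertices, and the apexes are the other two.

Suppose the claim holds in dimension $d$. Let $R+c$ and $R+c'$ be the facets through $R$. The vertices $c,c'$ are apexes, so they differ from $b$. We double $b$. By Lemma 3.1 there are now three lower flexes,
$$R_0'=R_0-b+b^++b^-,\qquad R+b^+,\qquad R+b^- .$$
Their lower simplices are different. None of these simplices contains a third facet, since that would give further flexes. The face $G=R$ lies in exactly the four facets $R+c+b^\pm$ and $R+c'+b^\pm$.

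We apply Proposition 4.2 to $G$, with $b^+,b^-$ in the roles of $b,b'$. The lower flexes that remain are $R_0'$ and $R+k$. The vertex $b^+$ lies in the first and not in the second, and by (i) and (ii) it is not a lower apex. ∎

*Proof of Theorem 1.3.* Let $C$ and $u$ be as in Proposition 5.1, and let $B$ be a facet containing $R_0$. Then $R\not\subset B$, since otherwise the lower simplex of $B$ would contain three facets.

Choose a point that lies beyond $B$ and strictly beneath all other facets, and send it to infinity by a projective transformation. We may then assume that $B$ lies in the hyperplane $x_d=0$ and that the other vertices lie in $x_d>0$ above the relative interior of $B$. We may also assume that $f_F$ is strictly decreasing in $x_d$ for every facet $F\ne B$.

Let $P$ be the union of $C$ and its mirror image in $x_d=0$. It is a simplicial polytope whose facets are the facets $F\neq B$ of $C$ and their mirror images. Extend $u$ symmetrically and put
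$$\tilde u=u+M|x_d|,$$
where $M$ is large.

Let $S\not\subset B$ be a ridge of $C$. Its osculating function for $\tilde u$ is $\varphi_S+Mx_d$. The difference between $\tilde u$ and this function equals $u-\varphi_S$ at the vertices of $C$. At the other vertices of $P$ it tends to $+\infty$ with $M$. So $S$ is not an upper flex, and it is a lower flex only if $S=R$. The same holds in the mirror image.

Now let $S=B-x$ be one of the $d$ ridges in $B$. By symmetry its osculating function does not depend on $x_d$. It has fixed values on $S$, and at a fixed interior point of $B$ its value tends to $+\infty$ with $M$. So it exceeds $\tilde u$ at $x$, and $S$ is not a lower flex.

Thus $\tilde u$ has at most two lower flexes and at most $d$ upper flexes. This remains true after a small generic perturbation. By Theorem 1.2, both bounds are then attained. ∎

## §6 Polytopes with $2d-1$ extremal spheres

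We construct a three-dimensional example with five extremal spheres that behaves well under doubling.

**6.1 Proposition.** *There is a generic simplicial polytope in $\mathbf R^3$ with eleven vertices on which $|x|^2$ has exactly two lower flexes and exactly three upper flexes. It has a vertex $b$ that is neither a lower nor an upper apex, and that is missed by exactly one lower flex and exactly one upper flex.*

We start with a function on an inscribed polytope with eight vertices. Identify the plane of points $\eta=(s,t)$ with the unit sphere minus its north pole $v$ by stereographic projection. Consider the points
$$a=(-8,-4),\quad b=(0,5),\quad o=(-3,-4),\quad x=(-12,4),$$
$$b'=(0,-5),\quad c=(4,-3),\quad c'=(-L,0),$$
where $L$ is large.

**6.2 Lemma.** *After a small displacement of $c$, the convex hull of these seven points and $v$ on the sphere has the following facets. There is a function $u$ on its vertices with the following unique apexes.*

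| facet | $vbc$ | $vcb'$ | $vb'c'$ | $vc'b$ | $bcb'$ | $bob'$ | $abo$ | $aob'$ | $abx$ | $ab'c'$ | $axc'$ | $xbc'$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| lower | $c'$ | $c'$ | $c$ | $c$ | $x$ | $x$ | $x$ | $x$ | $o$ | $c$ | $c$ | $c$ |
| upper | $o$ | $o$ | $a$ | $x$ | $o$ | $c$ | $v$ | $v$ | $v$ | $v$ | $v$ | $v$ |

*In particular, the lower flexes are $ab$, $vb$, $vb'$, and the upper flexes are $bb'$, $bc'$, $b'c'$. Moreover, the hypotheses of Proposition 4.2 and Lemma 4.3 hold at $v$.*

*Proof.* We first leave $c$ where it is. On the six points other than $c'$, the functions
$$\begin{array}{ll}
bob'c:&|\eta|^2-25,\\
abo:&3|\eta|^2+33s-11t-20,\\
aob':&|\eta|^2+11s+33t+140,\\
abx:&5|\eta|^2+58s-21t-20
\end{array}$$
vanish at the points named and are positive at the others. The functions
$$\begin{array}{ll}
cb'a:&2|\eta|^2+11s-22t-160,\\
cax:&5|\eta|^2+26s-37t-340,\\
cxb:&5|\eta|^2+54s+27t-260
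\end{array}$$
vanish at the points named and are negative at the others. These seven circles give all faces of the convex hull of the six points on the sphere.

For large $L$, the point $c'$ is outside all seven circles, so it lies beyond exactly the last three faces. Adding it creates the faces $ab'c'$, $axc'$, $xbc'$, $bcc'$ and $cb'c'$. As $L\to\infty$, their circumscribed discs tend to half-planes bounded by the sides of the convex pentagon $b'\,c\,b\,x\,a$. The first three half-planes do not meet the interior of the pentagon, and the last two contain it. Hence $v$ lies beyond exactly $bcc'$ and $cb'c'$. This gives the facets in the table, except that $bcb'$ and $bob'$ still form one quadrilateral.

Order the vertices as $a,b,o,x,b',c,c',v$, and let the values of $u$ increase rapidly in this order. The lower hull is then the placing triangulation [DRS, Section 4.3]: each vertex is joined to those faces of the convex hull of its predecessors that it lies strictly beyond.

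The convex hull of the first five points has the faces $abo$, $abx$, $aob'$, $bob'$. The remaining cycle $a\,x\,b\,b'$ is divided by $b'x$, because $ab$ is already an edge. So the simplices of the triangulation are
$$abox;\quad b'oxa,\ b'oxb;\quad cb'ax,\ cb'bx;\quad c'cb'a,\ c'cax,\ c'cxb;\quad vc'cb,\ vc'cb'.$$
They give the row of lower apexes.

We are free to make $M=u(v)$ as large as we like. The lower hull divides the quadrilateral $bob'c$ by $bb'$, so the upper hull divides it by $oc$. Let $T$ be one of the triangles
$$abo,\quad aob',\quad abx,\quad ab'c',\quad axc',\quad xbc',\quad ocb,\quad ocb'.$$
The affine function that agrees with $u$ on $T+v$ contains a multiple of the supporting function of the face through $T$, with a coefficient that tends to $+\infty$ with $M$. For large $M$ it therefore exceeds $u$ at all other vertices. This gives all upper apexes except those of $bcb'$ and $bob'$.

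We next check the conditions at $v$. Let $x_1,x_2,x_3$ be the coordinates of $\mathbf R^3$. At $v$ we use the linear coordinates $x_1$, $x_2$ and $w=1-x_3$. For the point of the sphere that corresponds to $\eta$ we have $(x_1,x_2)/w=\eta$ and $w=2/(|\eta|^2+1)$. Condition (M1) is clear. As $M\to\infty$, the function $(u-M)/(Mw)$ tends to $-(|\eta|^2+1)/2$. After scaling $u$ and subtracting an affine function, $m$ is thus as close as we wish to
$$-\frac{|\eta|^2-25+(L-5)s}{3(L-5)} .$$
The values of this function are as follows.

| | $b'$ | $c$ | $c'$ | $b$ | $a$ | $x$ |
|---|---|---|---|---|---|---|
| $t$ | $-5$ | $-3$ | $0$ | $5$ | $-4$ | $4$ |
| $m$ | $0$ | $-4/3$ | $-5/3$ | $0$ | $8/3+O(1/L)$ | $4+O(1/L)$ |

The slopes in (M2) are $-\frac23,-\frac19,\frac13$. The inequalities (2) hold with $z=x$ and $z'=a$.

Having fixed $L$ and $u$, we move $c$ slightly outside the circle $|\eta|=5$. The quadrilateral splits into the facets $bob'$ and $bcb'$, and by stability all that was found above persists. Consider the affine function that agrees with $u$ at $b,o,b',c$. The value $u(c)$ exceeds by a fixed positive amount the value at $c$ of a fixed bounded affine interpolant of $u$ on $bob'$, because $bb'$ was the lower diagonal. On the other hand, $f_{bob'}(c)$ is positive and arbitrarily small. So our function contains an arbitrarily large positive multiple of $f_{bob'}$, and it exceeds $u$ at all other vertices. This gives the last two upper apexes. The remaining hypotheses of Proposition 4.2 and Lemma 4.3 can be read from the table. ∎

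*Proof of Proposition 6.1.* Take $u$ from Lemma 6.2, scaled as in its proof. Let $\Lambda$ be the linear function for which
$$m=\frac{u(q)-u(v)-\Lambda(q-v)}{w(q)}$$
at the vertices $q\ne v$.

For small $\delta>0$, replace each vertex $q$ by $q_\delta=(1+\delta u(q))^{1/2}q$. On all of $\mathbf R^3$ define
$$u_\delta(y)=\frac{|y|^2-1}{\delta}.$$
Then $u_\delta(q_\delta)=u(q)$. By stability, the table of Lemma 6.2 holds for $u_\delta$ on the new polytope. The apexes and flexes of $u_\delta$ are those of $|y|^2$.

At $v_\delta$ we use as coordinates the first two components of $y-v_\delta$ together with
$$w_\delta(y)=-\langle v_\delta,\,y-v_\delta\rangle+\frac\delta2\,\Lambda(y-v_\delta).$$
We subtract from $u_\delta$ the affine function $\psi(y)=u(v)+\Lambda(y-v_\delta)$. As $\delta\to0$, the resulting data $(Y,m)$ converge to those of Lemma 6.2. So Lemmas 4.1 and 4.3 apply with a fixed $\kappa$ and with $\vartheta=\delta/2$, provided that $\delta$ is small. Fix such a $\delta$.

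We have the identity
$$u_\delta(y)-\psi(y)=-\frac{w_\delta(y)}{\vartheta}+\frac{|y-v_\delta|^2}{\delta}.$$
The three vertices added in the Merging Lemma are at distance $O(\varepsilon)$ from $v_\delta$ and satisfy $w_\delta=-\vartheta\varepsilon h$. At these points $u_\delta-\psi$ therefore takes the values $\varepsilon h+O(\varepsilon^2)$, which the Merging Lemma allows.

For small $\varepsilon$ we obtain a simplicial polytope with eleven vertices. On it the function $|y|^2$ has the lower flexes $ab$ and $vk$, and its upper flexes are among $bb'$, $bc'$, $b'c'$. The vertex $b$ is not an apex of either kind, by Lemma 6.2, Proposition 4.2 and Lemma 4.3. These properties survive a small generic perturbation. By Theorem 1.2, all five edges are then flexes. Those that miss $b$ are $vk$ and $b'c'$. ∎

*Proof of Theorem 1.1.* Start with the polytope of Proposition 6.1 and double $b$, and then one of its copies, $d-3$ times in all, as described at the end of Section three. Each step raises the dimension and the number of vertices by one. By Lemma 3.1 it adds one lower flex and one upper flex of $|x|^2$. We arrive at a simplicial $d$-polytope with $d+8$ vertices, $d-1$ lower flexes and $d$ upper flexes. Since $|x|^2$ is lower and upper simple on it, a small generic perturbation does not change these numbers. ∎

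## §7 Two problems

For general functions the minima are now known in all dimensions: two lower flexes, and $d+2$ flexes in total. For spheres we have determined the minima only when $d=3$. The proof of Proposition 6.1 performs a single merging, inside the tangent hyperplane of the paraboloid. We do not know how to carry out the repeated mergings of Section five while keeping $u=|x|^2$.

**Problems.** (1) What is the least number of ridges with an extremal neighboring sphere on a generic simplicial $d$-polytope for $d\ge4$? By Theorems 1.1 and 1.2 it lies between $d+2$ and $2d-1$.

(2) Is there, for every $d$, a generic simplicial $d$-polytope with only two empty neighboring spheres?
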